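# Critical temperatures of an interacting spin-1 Bose gas with synthetic magnetization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how interactions move the successive condensation temperatures of a harmonically trapped spin-1 Bose gas. We start from the many-body Hamiltonian with short-range repulsion and spin-changing collisions. For large atom number $N$, we prove that the condensate minimizes the spinor Gross–Pitaevskii functional. For scattering lengths of order $N^{-2/3}$ oscillator lengths we obtain the Zeeman populations with an error $o(N^{2/3})$, which resolves the transitions near the point of equal populations. With spin-independent interactions, each critical temperature lies below its ideal value by $\zeta(2)/[3\zeta(3)]$ times the chemical potential of the condensate already present. Ferromagnetic spin exchange preserves both boundaries of the fully magnetized phase, but eliminates the phase in which only $m=1$ and $m=0$ are condensed. A relative vector light shift $\kappa$ is equivalent to a real magnetization $\kappa N$, and interactions strongly amplify the splitting it produces.

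## I. Introduction

A spin-1 Bose gas with conserved magnetization generally condenses in steps. This was predicted for the ideal gas [1,2] and observed in sodium [3]. Benedicto Orenes, Kowalczyk, Witkowska and Barontini [4] also fixed the $m=0$ population, obtained three ideal critical temperatures, and classified the resulting phases. They reached several of these phases in unmagnetized $^{87}$Rb by means of a spin-dependent trap, which provides a "synthetic magnetization". Their measured temperatures were unevenly spaced. They attributed this to the mean field of the condensate, which their theory omits.

Interacting spinor gases at positive temperature have mostly been treated numerically, in Hartree–Fock-type approximations [3,5,6]. The model used in [3] stops at the second transition. An analytic Hartree–Fock shift of the condensation temperature was recently obtained for coherently coupled gases [7]. For one component, it is known from mean-field theory [8] and experiment [9] that a condensate increases the capacity of the thermal cloud. This is the mechanism behind our results.

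The closest rigorous work is that of Deuchert, Seiringer and Yngvason [10]. They proved condensation in a trapped scalar gas with scattering length of order $1/N$. Their error in the populations is $o(N)$, and at that accuracy the critical temperature is the ideal one. A shift has been proved for a scalar gas in a mean-field scaling [11]. For several components, there are derivations of the ground state of mixtures and of the dynamics of spin-1 condensates [12].

Here we derive the condensate and the equation of state of the trapped spin-1 gas, with spin-changing collisions, for all scattering lengths between $N^{-1}$ and $N^{-2/3}$. At the upper end of this range we obtain the interacting critical temperatures. The difficulty there is that the interaction energy of the thermal cloud, of order $N^{5/6}$, exceeds the entire condensate energy, of order $N^{2/3}$. We avoid computing it by exchanging the centre of the gas with that of an auxiliary gas.

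Section II contains the many-body result, its proof and the critical temperatures. Section III applies them to synthetic magnetization, and Section IV summarizes the results and their limits.

## II. Theory of interacting spin-1 Bose gases

We set $\hbar=k_B=1$, the atomic mass to $1/2$, and $\bar\omega=(\omega_1\omega_2\omega_3)^{1/3}=1$. On the component $m=0,\pm1$ the one-atom Hamiltonian is

$$h=-\Delta+\lambda_m^2U,\qquad U(x)=\tfrac14\sum_{i=1}^3\omega_i^2x_i^2,\qquad \lambda_m=1+O(1/T).$$

Its lowest eigenvalue is $\lambda_me$, where $e=\frac12\sum_i\omega_i$, so $h\ge1$ for large $T$. We write $\varepsilon=h-\lambda_me-\mu_m$. The three $\mu_m$ are equivalent to the three Lagrange multipliers of [4], and they absorb the Zeeman energies.

Let $\Pi_F$ project a pair of atoms onto total spin $F$, and let $d\Gamma(B)=\sum_iB_i$. The grand canonical Hamiltonian is

$$K=d\Gamma(\varepsilon)+\mathcal V,\qquad \mathcal V=\sum_{i<j}V(x_i-x_j),\qquad V(x)=n^2\sum_{F=0}^2v_F(nx)\Pi_F .$$

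The $v_F$ are fixed, nonnegative, bounded, radial and of finite range. Their scattering lengths are $\alpha_F$, with $\alpha_0,\alpha_2>0$. The physical scattering lengths are $a_F=\alpha_F/n$. We let $T\to\infty$ with

$$cT^2\le n\le CT^3,$$

and with the $\mu_m$ converging to finite limits. Then $N$ is of order $T^3$, and $n$ sets the size of the condensate. The letters $c,C$ denote positive constants independent of $T$.

With $A=\sum_F\alpha_F\Pi_F$, the spinor Gross–Pitaevskii (GP) functional [13] is

$$\mathcal E(\varphi)=\int|\nabla\varphi|^2+(U-e)|\varphi|^2+4\pi\langle\varphi\otimes\varphi,A\,\varphi\otimes\varphi\rangle,$$

$$\langle\varphi\otimes\varphi,A\,\varphi\otimes\varphi\rangle=\alpha_2|\varphi|^4+\tfrac13(\alpha_0-\alpha_2)|\varphi_0^2-2\varphi_1\varphi_{-1}|^2. \tag{1}$$

Let $E(\mu)$ be the minimum of $\mathcal E_\mu=\mathcal E-\sum_m\mu_m\|\varphi_m\|^2$, taken at the limiting $\mu$. The minimizers form a compact set $\mathcal M\subset L^2$. Let $\mathcal C$ be the closed convex hull of the operators $|\varphi\rangle\langle\varphi|$ with $\varphi\in\mathcal M$.

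Finally, let $N_m^{\rm sat}(T)$ be the number of atoms in the excited levels of the ideal gas at $\mu_m=0$. It satisfies

$$N_m^{\rm sat}=\zeta(3)(T/\lambda_m)^3+\zeta(2)eT^2+o(T^2). \tag{2}$$

**Theorem.** *Let $\gamma$ be the one-body density matrix of the Gibbs state $\varrho=e^{-K/T}/Z$, and let $N_m$ be its mean populations. There are $\sigma_T\in\mathcal C$ such that $\gamma/n-\sigma_T\to0$ in operator norm and*

$$N_m=N_m^{\rm sat}+\zeta(2)\mu_mT^2+ny_m+o(n),\qquad y_m=\operatorname{Tr}(\sigma_T)_{mm}. \tag{3}$$

Thus $\gamma_{mm}$ has an eigenvalue of order $n$ exactly when $y_m$ stays positive. We then call the component $m$ condensed.

Sections II A–E prove the theorem. We write $F(\tilde\varrho)=\operatorname{Tr}K\tilde\varrho-TS(\tilde\varrho)$ for the free energy of a state. We write $F_L$ when $\mathcal V$ is replaced by $\mathcal V_L$, which keeps only pairs with both atoms in the *core* $|x|\le L$. Throughout, $L=T^{0.3}$.

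### A. Perturbing the ideal gas

Put $k=\max(\varepsilon,1)$, $\gamma_0=(e^{k/T}-1)^{-1}$ and $\Omega_0=T\operatorname{Tr}\ln(1-e^{-k/T})$. We denote the spatial density of any $\gamma$ by $\gamma(x)$. Since $k\ge ch$, the heat kernel bound and the oscillator spectrum give

$$\gamma_0(x)\le CT^{3/2},\qquad\|\gamma_0\|\le T,\qquad\operatorname{Tr}\gamma_0(1+\gamma_0)\le CT^3.$$

Differentiating in $\mu_m$ and replacing the sum over levels by an integral gives

$$\operatorname{Tr}(\gamma_0)_{mm}=N_m^{\rm sat}+\zeta(2)\mu_mT^2+o(T^2). \tag{4}$$

Suppose that $B=B^*$ has $\|B\|\le T$ and is supported in the spectral subspace $k\ge4\|B\|$. Then every state $\tilde\varrho$, with density matrix $\tilde\gamma$, satisfies

$$\operatorname{Tr}(k+B)\tilde\gamma-TS(\tilde\varrho)\ge\Omega_0+\operatorname{Tr}B\gamma_0-\frac4T\operatorname{Tr}B^2\gamma_0(1+\gamma_0). \tag{5}$$

To see this, set $Y=e^{-B/T}-1$ and $X=\gamma_0^{1/2}Y\gamma_0^{1/2}$, so that $\|X\|\le1/2$. By the Golden–Thompson inequality, adding $B$ increases the logarithm of the ideal partition function by at most

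$$-\operatorname{Tr}\ln(1-X)\le\operatorname{Tr}X+\operatorname{Tr}X^2\le\operatorname{Tr}Y\gamma_0+\operatorname{Tr}Y^2\gamma_0^2.$$

Now use $Y\le-B/T+B^2/T^2$ and $Y^2\le4B^2/T^2$. The same argument applies to other positive one-body operators in place of $k$.

### B. Lower bound for a gas interacting in the core

Let $E_B=\min_\varphi[\mathcal E_\mu(\varphi)+\langle\varphi,B\varphi\rangle]\le0$. We show that, for each fixed $b$,

$$F_L(\tilde\varrho)+\operatorname{Tr}B(\tilde\gamma-\gamma_0)\ge\Omega_0+nE_B-C\|B\|^2n-o(n), \tag{6}$$

uniformly over states and over self-adjoint $B$ with $\|B\|\le b$. Since $F\ge F_L$, this also shows that $Z$ is finite for large $T$. As in [14], we combine a softened potential with coherent states.

The quartic term in $\mathcal E$ is at least $c\int|\varphi|^4$. Hence, for some $C_0>0$,

$$\mathcal E_\mu(\varphi)-b\|\varphi\|^2\ge\tfrac12\langle\varphi,h\varphi\rangle-C_0. \tag{7}$$

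Set $J=4C_0+4$ and fix a tolerance $0<\eta<1$. We shall choose small $\delta,r$ and large $\ell,\Lambda',\Lambda'',\Lambda$, in this order and independently of $T$ and $B$.

Let $P'\le P''\le P$ project onto $h\le\Lambda',\Lambda'',\Lambda$, with complements $Q',Q'',Q$. Let $\theta$ be the indicator of $|x|\le\ell+1$, and put $R=(r/n)^{1/3}$.

*Softening the potential.* Let $\chi(p)$ be a smooth radial step from $0$ at $|p|=p_c$ to $1$ at $|p|=2p_c$, where $p_c=T^{0.6}$. Note that $Rp_c\to0$. Let $u$ be constant on $R/2<|x|<R$ and zero elsewhere, with $\int u=4\pi$.

For a radial $v\ge0$ with range below $R/2$ and scattering length $a$, Lemma 4 of [15] states that

$$\chi(p)\,p\cdot1_{|x|<R}\,p\,\chi(p)+\tfrac12v\ge(1-\delta)au-\frac a\delta w. \tag{8}$$

Here $w=2\pi^{-2}g_R\int g_R$, with $g_R(x)=\sup_{|y|\le R}|g(x-y)-g(x)|$, and $g$ is the Fourier transform of $1-\chi$. In particular, $w\le C_j(Rp_c)^2p_c^3(1+p_c|x|)^{-j}$ for every $j$.

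Let $q_{ij}$ count the atoms other than $i,j$ that lie within $2R$ of $x_j$. The weights $t_{ij}=1_{|x_j|\le\ell}/(1+q_{ij})$ do not depend on $x_i$, and

$$\sum_{j\ne i}t_{ij}1_{|x-x_j|<R}\le1\quad\text{for all }x. \tag{9}$$

Apply (8) to atom $i$, centred at $x_j$, in each channel $F$. Multiply by $(1-\delta)t_{ij}$ and sum. By (9), the kinetic terms of atom $i$ add up to at most $(1-\delta)p^2\chi^2$, and its $w$ terms to at most $o(1)\theta+O(T^{-10})$.

On the subspace $h\le T^{1.1}$, the norm of $|p|^j$ is at most $C_jT^{0.55j}$. There $p\chi$ is therefore smaller than any power of $1/T$. The Cauchy–Schwarz inequality now gives

$$\mathcal V_L\ge(1-\delta)^2W-d\Gamma\big((1-\delta^2)h1_{h>T^{1.1}}+o(1)\theta+CT^{-10}\big), \tag{10}$$

where

$$W=\sum_iW_i,\qquad W_i=\frac1n\sum_{j\ne i}t_{ij}A_{ij}u(x_i-x_j),\qquad0\le W_i\le\frac Cr\theta(x_i).$$

*Localizing the energy of the low modes.* Deleting one atom $k$ changes $W$ by at most $C/r$ in norm. Indeed, in every nonzero term $t_{ij}=1/q_j$, where $q_j$ counts all other atoms within $2R$ of $x_j$. The terms with $i=k$ or $j=k$ therefore contribute at most $C/r$. For each $x_j$ within $2R$ of $x_k$, the change of weight contributes at most $C/(rq_j)$. Covering that neighbourhood by balls of radius $R$ shows that these $1/q_j$ have a bounded sum.

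Put $\mathcal T=d\Gamma(Ph)/n$ and $X=(1-\delta)^2W+d\Gamma(PBP)$. The operator $(Ph)_k$ commutes with $W$ once atom $k$ has been deleted. Hence $\|[X,\mathcal T]\|\le C\mathcal N/n$ in the sector with $\mathcal N$ atoms.

Take a smooth dyadic partition $\sum_{l\ge0}\psi_l^2=1$ and write $s=2^{-l}$. We choose it so that $st\le2J$ on the support of $\psi_l(t)$, and also $st\ge J/2$ there if $l\ge1$. The Fourier representation of $\psi_l$ gives $\|[X,\psi_l(\mathcal T)]\|\le Cs\mathcal N/n$. Therefore

$$X\ge\sum_l\psi_l(\mathcal T)X\psi_l(\mathcal T)-C\mathcal N/n. \tag{11}$$

*Projecting onto the low modes.* We work in one block $l$, where $s\,d\Gamma(P)\le2Jn$. For any $Y\ge0$ and complementary projections $P,Q$,

$$(1-\delta)PYP-\delta^{-1}QYQ\le Y\le2PYP+2QYQ .$$

We use this three times.

1. Project atom $i$ in $W_i$ with $P'$. The error is $C(\delta r)^{-1}(Q'\theta Q')_i$. The remaining terms contain
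$$G_{ij}=1_{|x_j|\le\ell}\,P'_iA_{ij}u(x_i-x_j)P'_i,\qquad 0\le G_{ij}\le C'P'_i1_{|x_j|\le\ell},$$
where $C'$ depends on $\Lambda'$.

2. Use $1/(1+q)\ge s(1-sq)_+$, and project atom $j$ in $G_{ij}(1-sq_{ij})_+$ with $P''$. The summed error is at most $2JC'\delta^{-1}d\Gamma(Q''\theta Q'')$.

3. Replace $(1-sq_{ij})_+$ by $1-sq_{ij}$. This subtracts the terms
$$Y_{ijk}=P''_jG_{ij}1_{|x_j-x_k|<2R}P''_j\le C''R^3P'_iP''_j\theta(x_k),$$
where $C''$ depends on $\Lambda'$ and $\Lambda''$. Project atom $k$ with $P$. The summed error is at most $8C''rJ^2d\Gamma(Q\theta Q)$.

We have $Q'\theta Q'\le2Ph/\Lambda'+2Q\theta Q$, and likewise for $Q''$. Choosing first $\Lambda'$ and then $\Lambda''$ large, we obtain in the block

$$W\ge(1-\delta)^2W^{(l)}-d\Gamma(\delta Ph+C_1Q\theta Q),$$

$$W^{(l)}=\frac sn\sum_{i,j}P''_jG_{ij}P''_j-\frac{2s^2}n\sum_{i,j,k}P_kY_{ijk}P_k .$$

The sums run over distinct indices, and $C_1$ is independent of $\Lambda$ and $l$.

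Combine this with (10), (11) and $B\ge PBP+QBQ-\delta P-\delta^{-1}QBPBQ$. For large $T$,

$$d\Gamma(\varepsilon+B)+\mathcal V_L\ge\sum_l\psi_l(\mathcal T)H^{(l)}\psi_l(\mathcal T)+d\Gamma(\delta P+Q\tilde k+\tilde B), \tag{12}$$

where

$$H^{(l)}=d\Gamma\big(P(\varepsilon+B-4\delta h)P\big)+(1-\delta)^4W^{(l)},$$

$$\tilde k=\varepsilon-(1-\delta^2)h1_{h>T^{1.1}},\qquad\tilde B=Q\big(B-(C_1+1)\theta-\delta^{-1}BPB-C/n\big)Q.$$

*The low modes.* The operator $(s/n)H^{(l)}$ is a normal-ordered polynomial in boundedly many mode operators, each scaled by $\sqrt{s/n}$. Its coefficients are bounded uniformly in $T$ and $l$. Let $\mathcal G(\varphi)$ be its value in the coherent state with amplitude $\sqrt{n/s}\,\varphi$.

Consider the set $\langle\varphi,h\varphi\rangle\le2J$. By the Hölder and Sobolev inequalities, the sextic part of $\mathcal G$ is bounded there by $CrJ^3$. The set is compact in $L^4$, and $u/4\pi$ tends to a delta function. The quartic part therefore converges uniformly to that of $\mathcal E$ as $\delta\to0$ and $\ell,\Lambda',T\to\infty$. We can thus arrange that, on this set,

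$$\mathcal G(\varphi)\ge\mathcal E_\mu(\varphi)+\langle\varphi,B\varphi\rangle-\eta.$$

The scaled mode operators commute up to $s/n$. For a state in block $l$, the expectation of any fixed polynomial in them therefore equals its average over the Husimi measure, up to $O(s/n)$. Applied to powers of $s\mathcal T$, this shows that the measure has bounded moments. It also shows that the measure concentrates where $\langle\varphi,h\varphi\rangle$ lies in the range allowed for $s\mathcal T$.

Consequently $H^{(0)}\ge n(E_B-\eta-o(1))$ in its block. For $l\ge1$, Eq. (7) gives $H^{(l)}\ge(n/s)(1-\eta-o(1))\ge0$. The first term on the right of (12) is therefore at least $n(E_B-\eta-o(1))$.

*The remaining modes.* The norm of $\tilde B$ is bounded independently of $\Lambda$ for large $T$. We choose $\Lambda$ so that $\tilde k\ge4\|\tilde B\|$ on the range of $Q$, and apply (5) there with $\tilde k$ and $\tilde B$.

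Levels above $T^{1.1}$ have $\tilde k\ge\delta^2h/2$ and contribute less than any power of $1/T$. The finite-rank terms, including $\delta P$, and the term $C/n$ contribute $O(T\ln T)$. The terms containing $\theta$ contribute $O(T^{3/2})$. What remains is $\Omega_0+\operatorname{Tr}B\gamma_0-C\|B\|^2T^2$. Since $\eta$ is arbitrary, (6) follows.

### C. A trial state

In terms of the spinor field $a_x$,

$$\mathcal V=\tfrac12\iint(a_x\otimes a_y)^\dagger V(x-y)(a_x\otimes a_y).$$

Suppose that the field is a sum $a+b$ of two independent parts, one of which is in a phase-invariant state. Then the terms $aa$, $ab+ba$ and $bb$ do not interfere, and

$$\langle\mathcal V\rangle_{a+b}\le\langle\mathcal V\rangle_a+\langle\mathcal V\rangle_b+2\iint\|V(x-y)\|\gamma_a(x)\gamma_b(y). \tag{13}$$

The same holds with the integrals restricted to a ball. Note that $\int\|V\|\le C/n$.

Choose a smooth, compactly supported $\varphi$ with $\mathcal E_\mu(\varphi)$ close to $E(\mu)$. Choose smooth, compactly supported, radial $f_F$ for which $\int|\nabla f_F|^2+\frac12v_F(1-f_F)^2$ is close to its infimum $4\pi\alpha_F$. With $f(x)=\sum_Ff_F(nx)\Pi_F$, define the symmetric two-atom function

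$$\xi_2(x,y)=-2^{-1/2}nf(x-y)\,\varphi(x)\otimes\varphi(y),\qquad\|\xi_2\|^2=O(1/n).$$

Let $\xi=(1-\|\xi_2\|^2)^{1/2}|0\rangle+\xi_2$, and displace this state by $\sqrt n\,\varphi$.

The vacuum component of $(a_x+\sqrt n\varphi(x))\otimes(a_y+\sqrt n\varphi(y))\xi$ is $n(1-f+O(1/n))\varphi(x)\otimes\varphi(y)$. Its other components contribute $O(1)$ to $\langle\mathcal V\rangle$. The one-body energy of $\xi_2$ is $n^2\iint|\nabla f\,\varphi\otimes\varphi|^2+O(1)$. After rescaling $x-y$, these terms add up to $\langle K\rangle\le n(E(\mu)+\eta)$, for any prescribed $\eta>0$ and large $T$.

Next displace the state by a random, phase-invariant Gaussian field with covariance $\gamma_01_{h\le T^{1.1}}$. Call the resulting mixture $\varrho'$.

Among inputs with finite second moments, the vacuum minimizes the output entropy of such a noise channel on finitely many modes [16]. Entanglement with untouched modes cannot lower this minimum. Indeed, for a pure joint input the output entropy equals that of the environment, which is concave in the reduced input. So $S(\varrho')$ is at least the entropy of the ideal thermal state with this covariance.

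By (13) and Wick's theorem, the noise increases $\langle\mathcal V_{2L}\rangle$ by at most $(C/n)T^{3/2}(n+L^3T^{3/2})=o(n)$. Letting $\eta\to0$ sufficiently slowly with $T$, we obtain

$$F_{2L}(\varrho')\le\Omega_0+nE(\mu)+o(n),\qquad\gamma'(x)\le\gamma_0(x)\ \text{ for }|x|\ge L/2. \tag{14}$$

### D. Exchanging the cores of two gases

Using the ideal state as a trial state gives $F(\varrho)\le\Omega_0+CT^{5/2}$. Equation (6) with $B=-b\,\mathrm{sign}(\gamma-\gamma_0)$ then gives $b\|\gamma-\gamma_0\|_1\le CT^{5/2}+C_bn$. Since $b$ is arbitrary,

$$\operatorname{Tr}\gamma\le CT^3,\qquad\|\gamma-\gamma_0\|_1=o(n\sqrt T). \tag{15}$$

Now take two independent gases in the states $\varrho$ and $\varrho'$, with fields $a$ and $a'$. Mix them by the position-dependent beam splitter

$$a^{(1)}=a\cos\vartheta+a'\sin\vartheta,\qquad a^{(2)}=-a\sin\vartheta+a'\cos\vartheta.$$

Here $\vartheta(x)=\pi/2$ in the core, $\vartheta=0$ for $|x|\ge2L$, and $|\nabla\vartheta|\le C/L$. This is a two-input version of localization in Fock space [17]. Let $\varrho_1,\varrho_2$ be the two output marginals. We compare their entropies and energies with those of the inputs.

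- The transformation is unitary, so subadditivity gives $S(\varrho_1)+S(\varrho_2)\ge S(\varrho)+S(\varrho')$.
- The Gibbs state is phase invariant, so the one-body cross terms vanish. The total one-body energy increases by exactly $\int|\nabla\vartheta|^2(\gamma(x)+\gamma'(x))$.
- The core of $\varrho_2$ is that of $\varrho$. In $\varrho_1$, the pair energy of $\varrho$ carries the weight $\cos^2\vartheta(x)\cos^2\vartheta(y)$, which is at most $1$ and vanishes in the core. The pair energy of $\varrho'$ carries a weight at most $1$, supported within radius $2L$. The mixed term in (13) involves only $L\le|x|\le3L$.

By (14) and (15), the gradient term and the mixed term together are at most

$$C\big(L^{-2}+T^{3/2}/n\big)\big(L^3T^{3/2}+\|\gamma-\gamma_0\|_1\big)=o(n).$$

It follows that

$$F(\varrho_1)+F_L(\varrho_2)\le F(\varrho)+F_{2L}(\varrho')+o(n).$$

The Gibbs principle gives $F(\varrho_1)\ge F(\varrho)$. The unknown interaction energy of the thermal cloud therefore cancels, leaving

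$$F_L(\varrho_2)\le\Omega_0+nE(\mu)+o(n).$$

Insert this into (6) with $tB$ in place of $B$, where $\|B\|\le1$ and $0<t<1$. If $\varphi_t$ attains $E_{tB}$, then

$$\frac1n\operatorname{Tr}B(\gamma_2-\gamma_0)\ge\frac{E_{tB}-E(\mu)}t-Ct-o(1)\ge\langle\varphi_t,B\varphi_t\rangle-Ct-o(1).$$

We have $\mathcal E_\mu(\varphi_t)\le E(\mu)+Ct$. By compactness, the distance from $\varphi_t$ to $\mathcal M$ tends to zero with $t$, uniformly in $B$. The left side is thus at least $\min_{\mathcal M}\langle\varphi,B\varphi\rangle-o(1)$, uniformly in $B$.

By the Hahn–Banach theorem, $(\gamma_2-\gamma_0)/n$ lies within $o(1)$ of some $\sigma_T\in\mathcal C$ in trace norm. A similar convexity argument appears in [14].

Let $P_<$ project onto $h\le T^{0.55}$. These modes have spatial extent $T^{0.275}\ll L$, so their weight outside the core is smaller than any power of $1/T$. Inside the core $\gamma_2=\gamma$. Also, $P_<\sigma_TP_<-\sigma_T\to0$ in trace norm because $\mathcal C$ is compact. Hence

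$$\|P_<(\gamma-\gamma_0)P_<-n\sigma_T\|_1=o(n). \tag{16}$$

### E. Counting the thermal atoms

For the higher modes we use correlation inequalities of the type introduced by Roepstorff [18]. Let $u_j$ be the eigenmodes of $\varepsilon$, with energies $\varepsilon_j$ and annihilation operators $a_j$. Let $\nu_j$ and $\nu_j^0$ be their occupations in $\gamma$ and $\gamma_0$. Define

$$d_j=\varepsilon_j-T\ln(1+1/\nu_j).$$

With $|\alpha\rangle$ the eigenstates of $K$, consider the positive measure

$$m_j=\sum_{\alpha,\beta}Z^{-1}e^{-K_\alpha/T}|\langle\beta|a_j|\alpha\rangle|^2\,\delta_{K_\alpha-K_\beta}.$$

It satisfies

$$\int dm_j=\nu_j,\qquad\int e^{z/T}dm_j=\nu_j+1,$$

$$\int z\,dm_j=\varepsilon_j\nu_j+\langle a_j^\dagger[a_j,\mathcal V]\rangle,\qquad\int z(e^{z/T}-1)\,dm_j=\varepsilon_j+\tau_j.$$

Here $\tau_j=\langle[[a_j,\mathcal V],a_j^\dagger]\rangle$ is the sum of a direct and an exchange term, and

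$$0\le\tau_j\le2\iint\|V(x-y)\|\,|u_j(x)|^2\gamma(y).$$

All these expectations exist, since $V$ is bounded and $Z$ remains finite for larger $\mu_m$.

Apply Jensen's inequality in the variable $t=e^{z/T}$, first to $\ln t$ and then to $(t-1)\ln t$. Since $\sum_ja_j^\dagger[a_j,\mathcal V]=2\mathcal V\ge0$, we obtain

$$\sum_j\nu_jd_j\le0,\qquad d_j\ge-\tau_j. \tag{17}$$

Moreover, $\sum_j\nu_j^0\tau_j\le(C/n)T^{3/2}\operatorname{Tr}\gamma\le Cn\sqrt T$.

For $\varepsilon_j\ge1$, the inequality $d_j<0$ implies $\nu_j<\nu_j^0$, and hence $\nu_j|d_j|\le\nu_j^0\tau_j$. For the finitely many other modes, $\nu_j|d_j|\le C\nu_j+T\le Cn\sqrt T$ by (15). The negative terms of the sum in (17) are thus controlled, and so are the positive ones:

$$\sum_j\nu_j|d_j|\le Cn\sqrt T.$$

For $\varepsilon_j\ge1$ we have the identities

$$\nu_j-\nu_j^0=\nu_j(1+\nu_j^0)(1-e^{-d_j/T})=-\nu_j^0(1+\nu_j)(1-e^{d_j/T}).$$

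Using the first when $d_j>0$ and the second when $d_j<0$ gives

$$|\nu_j-\nu_j^0|\le(T^{-1}+\varepsilon_j^{-1})(\nu_j|d_j|+\nu_j^0\tau_j).$$

The sum over modes outside $P_<$ is therefore $O(nT^{-0.05})$. Together with (4) and (16), this proves (3).

Finally, $k-\varepsilon$ has bounded rank and norm, so (15) gives $\operatorname{Tr}k\gamma-TS(\varrho)\le\Omega_0+Cn\sqrt T$. Apply (5) with $B=-\frac18T^{0.55}|g\rangle\langle g|$, for any unit vector $g$ with $P_<g=0$. This yields $\langle g,\gamma g\rangle=o(n)$, uniformly in $g$. The off-diagonal blocks of $\gamma$ are then $o(n)$ by the Cauchy–Schwarz inequality. With (16), this proves the theorem. ∎

### F. Critical temperatures and magnetic phases

From now on $n/T^2\to1$. We prescribe the mean populations, as in [4], with $x_m=(N_m-N_m^{\rm sat})/n$ converging.

The function $p(\mu)=-E(\mu)$ is convex, and the vector $y$ in (3) is one of its subgradients. The limiting equation of state is therefore

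$$x=\zeta(2)\mu+y,\qquad y\in\partial p(\mu). \tag{18}$$

It has a unique solution $\mu^*$, namely the minimizer of $\frac12\zeta(2)|\mu|^2+p(\mu)-x\cdot\mu$.

The actual chemical potentials converge to $\mu^*$. Indeed, on any small sphere around $\mu^*$, Eq. (3) and the monotonicity of $\partial p$ show that the gradient of $T\ln Z-\sum_m\mu_mN_m$ points outward for large $T$. This strictly convex function thus has its minimum inside the sphere.

By duality, (18) says that

$$y\ \text{ minimizes }\ \bar E(y)+\frac{|x-y|^2}{2\zeta(2)}, \tag{19}$$

where $\bar E$ is the convex envelope of $\min\{\mathcal E(\varphi):\|\varphi_m\|^2=y_m\}$. This holds for either sign of $a_0-a_2$.

Let $E_s(Y)$ be the scalar GP energy with coupling $4\pi\alpha_2$ and norm $\|u\|^2=Y$. It is convex, and its derivative $\mu_s(Y)$ increases from $\mu_s(0)=0$. Thus $\mu_{\rm GP}(D)=\mu_s(D/n)$ is the chemical potential, above the zero-point energy, of a condensate of $D$ atoms.

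For $a_0\ge a_2$ and $Y=\sum_my_m$,

$$E_s(Y)\le\bar E(y)\le E_s(Y)+\frac{a_0-a_2}{6a_2}Y\mu_s(Y). \tag{20}$$

The lower bound follows from (1) and $|\nabla|\varphi||\le|\nabla\varphi|$. For the upper bound, give all components the scalar profile. Then use $|\varphi_0^2-2\varphi_1\varphi_{-1}|\le|\varphi|^2$ and the fact that the scalar interaction energy is at most $Y\mu_s/2$.

*Spin-independent interactions.* If $a_0=a_2$, then $\bar E=E_s$, and the solution of (19) is

$$y_m^s=(x_m-w)_+,\qquad w=\zeta(2)\,\mu_s\Big(\sum_{m'}(x_{m'}-w)_+\Big). \tag{21}$$

The right side of the second equation is nonincreasing in $w$. So the component $m$ is condensed exactly when $x_m>\zeta(2)\mu_s\big(\sum_{m'}(x_{m'}-x_m)_+\big)$.

Define the ideal critical temperature by $N_m^{\rm sat}(T_m^{\rm id})=N_m$. Then $x_m=3\zeta(3)(T_m^{\rm id}-T)+o(1)$. Using (2), we find the three critical temperatures

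$$\boxed{\;T_m=T_m^{\rm id}-\frac{\zeta(2)}{3\zeta(3)}\,\mu_{\rm GP}(D_m)+o(1),\qquad D_m=\sum_{m'}\big(\lambda_{m'}^3N_{m'}-\lambda_m^3N_m\big)_+\;} \tag{22}$$

Here $D_m$ is the number of atoms already condensed at $T_m$, and $\zeta(2)/[3\zeta(3)]\approx0.456$.

*Ferromagnetic interactions.* Let $a_0>a_2$. We keep the labels of [4]. In phase I only $m=1$ is condensed, in phase III only $m=1$ and $m=0$, and in phase V all three components.

(i) *The normal gas and phase I occupy exactly the same regions as for $a_0=a_2$.* In particular, when $m=1$ condenses first, (22) still gives the first two transitions.

The lower bound in (20) is attained at $(Y,0,0)$. So if $y^s$ has this form, then $y=y^s$. Conversely, suppose that $y=(Y,0,0)$ with $Y>0$. Then some $(u,0,0)$ minimizes $\mathcal E_\mu$, and $\mu_1=\mu_s(Y)$. A spin rotation by $2\beta$ preserves $\mathcal E$ and gives the populations

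$$Y(\cos^4\beta,\ 2\cos^2\beta\sin^2\beta,\ \sin^4\beta).$$

Minimality forces $\mu_0,\mu_{-1}\le\mu_1$, and (18) reduces to (21). If $y=0$, minimality of $\varphi=0$ gives $\mu_m\le0$ for all $m$, and again $y=y^s$.

(ii) *Phase III does not occur.*

For a minimizer with $\varphi_{-1}=0$, the Euler–Lagrange equation of that component gives $\bar\varphi_1\varphi_0^2=0$. The spinor $(|\varphi_1|,|\varphi_0|,0)$ is also a minimizer. By the strong maximum principle, each of its components is either positive everywhere or zero. Hence one of them vanishes.

Phase III would therefore require two nonzero minimizers $(u,0,0)$ and $(0,u',0)$. The first implies $\mu_0\le\mu_1$. But then $(u',0,0)$ has strictly lower energy than the second, which is a contradiction.

(iii) *The condensate populations stay close to (21):*

$$|y-y^s|^2\le\frac{a_0-a_2}{8a_2}\,\big(\max_mx_m\big)_+^2. \tag{23}$$

Both minimization problems are strongly convex. Adding the two resulting inequalities gives $|y-y^s|^2\le\zeta(2)[\bar E(y^s)-E_s(Y^s)]$. If $y^s\ne0$, we conclude with (20) and $Y^sw\le3w(\max_m x_m-w)\le\frac34(\max_m x_m)^2$.

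For $^{87}$Rb, $(a_0-a_2)/a_2\approx0.014$ [19], so the deviation is at most about 4% of the largest excess population. The last step of the sequence I, III, V becomes a crossover. The populations (21) remain accurate across it, within the bound (23).

## III. The phase diagram in a spin-dependent trap

### A. Synthetic magnetization

A vector light shift multiplies the optical potential by $1+\kappa m$, where $\kappa$ is the relative change in trap depth. Near the centre of the trap, this adds a constant proportional to $m$ and changes the curvature to $\lambda_m^2=1+\kappa m$.

The synthetic magnetization was identified with the constant in [4]. In equilibrium at prescribed $M=N_1-N_{-1}$, however, a constant is absorbed exactly by the chemical potentials. The effect comes from the curvature.

For $\kappa=O(1/T)$ we have $\lambda_m^3N_m=N_m+m\kappa N/2+o(n)$. By (2) and (18), the condensate depends on $M$ and $\kappa$ only through

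$$M_{\rm eff}=M+\kappa N. \tag{24}$$

Synthetic and real magnetization are thus equivalent in this limit, for both ferromagnetic and antiferromagnetic interactions.

Take $N_0=N/3$ and $D=M_{\rm eff}/2>0$. Then $D_1=0$, $D_0=D$ and $D_{-1}=3D$. Up to $o(1)$, Eq. (22) gives

$$T_1-T_0=\frac{TD}N+\frac{\zeta(2)}{3\zeta(3)}\,\mu_{\rm GP}(D), \tag{25}$$

$$T_0-T_{-1}=\frac{TD}N+\frac{\zeta(2)}{3\zeta(3)}\,\big[\mu_{\rm GP}(3D)-\mu_{\rm GP}(D)\big]. \tag{26}$$

Equation (25) is the width of phase I for every $a_0\ge a_2$. Equation (26) holds for $a_0=a_2$, and locates the crossover in the sense of (23) for weak ferromagnetic exchange. The ideal theory keeps only the first terms and predicts equal gaps.

The standard limits of the GP chemical potential [8] make these formulas explicit. Let $a_{\rm ho}$ be the oscillator length.

For $Da_2\ll a_{\rm ho}$, we have $\mu_{\rm GP}\simeq\sqrt{2/\pi}\,Da_2/a_{\rm ho}$. The two gaps then exceed the ideal gap by factors $1+G$ and $1+2G$, where

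$$G=\zeta(2)\sqrt{\frac2\pi}\left(\frac{k_BT}{\hbar\bar\omega}\right)^2\frac{a_2}{a_{\rm ho}}.$$

For $Da_2\gg a_{\rm ho}$, we have $\mu_{\rm GP}\simeq\frac12(15Da_2/a_{\rm ho})^{2/5}$. At $M=0$, the interaction part of the splitting then grows as $\kappa^{2/5}$. If $G\to\infty$ at fixed $\kappa T$, after the limit $T\to\infty$, then

$$\frac{T_1-T_0}{T_0-T_{-1}}\to\frac1{3^{2/5}-1}\approx1.81. \tag{27}$$

### B. When the $m=0$ population is free to adjust

If only $N$ and $M$ are prescribed, the quadratic Zeeman energy $q$ fixes $\mu_0-(\mu_1+\mu_{-1})/2=q$. The argument following (18) applies unchanged on this plane.

Let $a_0\ge a_2$ and $q\ge0$, and suppose that $D^*=M_{\rm eff}-2\zeta(2)qT^2$ is positive. In phase I,

$$\mu_1=\mu_s(Y),\qquad M_{\rm eff}/n=\zeta(2)(\mu_1-\mu_{-1})+Y.$$

By (i), this phase persists as long as $\mu_0\le\mu_1$, that is, as long as $nY\le D^*$.

Along the phase, $\sum_mx_m=3\zeta(2)\mu_s(Y)+5Y/2+\text{const}$. This sum grows by $9\zeta(3)$ for each unit by which $T$ is lowered. The width of phase I is therefore

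$$\Delta T=\frac{5TD^*}{6N}+\frac{\zeta(2)}{3\zeta(3)}\,\mu_{\rm GP}(D^*)+o(1).$$

The amplification by interactions thus survives complete spin equilibration.

### C. Relation to the rubidium experiment

Reference [4] reports about $5\times10^4$ atoms per component and final trap frequencies with $\bar\omega\approx2\pi\times169$ Hz. These values give $k_BT^{\rm id}/\hbar\bar\omega\approx35$ and $a_{\rm ho}\approx0.83\ \mu$m. With $a_2\approx5.3$ nm, we find $G\approx10$. For a small light shift, interactions should therefore account for most of the splitting.

The experiment found the first gap larger than the second. According to (25) and (26), this happens exactly when $\mu_{\rm GP}(3D)<2\mu_{\rm GP}(D)$. The condition holds in the Thomas–Fermi regime, which supports the explanation suggested in [4]. For a sufficiently weak light shift, our formulas predict that the asymmetry reverses.

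We do not attempt a fit. The trap depth needed to determine $\kappa$ is not reported, and our formulas are asymptotic. In particular, the usual thermal mean-field shift [8] is of order $T^{-1/2}$ in our units, but it is not negligible at these atom numbers.

## IV. Conclusions and outlook

We have derived the condensate and the equation of state of a trapped spin-1 gas from its many-body Hamiltonian, including spin-changing collisions. Near equal populations, Eq. (22) replaces the ideal critical temperatures. It gives all three transitions for spin-independent interactions, and both boundaries of the magnetized phase for any ferromagnetic exchange. Synthetic magnetization acts as a real magnetization $\kappa N$. Interactions enlarge the gaps between the transitions and make them unequal.

The results concern the grand canonical ensemble and bounded repulsive potentials, and they come without convergence rates. The critical temperatures require population differences of order at most $N^{2/3}$. For antiferromagnetic gases, Eq. (19) determines the condensate populations, but we have not solved it in closed form. Doing so would give a first-principles description, near zero magnetization, of the kind of low-field transitions observed in sodium [3].
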